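\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}


\begin{document}

\title{Induced disjoint paths with a free pairing: \\ a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The induced disjoint paths problem is NP-hard already for two paths in subcubic graphs.
The complexity of its variant 4-in-2-Paths, where the four given vertices may be paired up arbitrarily, was an open problem.
We show that this variant is NP-complete for graphs of vertex degree at most 4, while in subcubic graphs it can be solved in polynomial time for any fixed number of paths.
This yields a complete classification by the number of paths, the set of allowed pairings and the maximum degree.
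\end{abstract}

\section{Introduction}

Two paths in a graph are {\it mutually induced} if they have no common vertex and no edge joins one to the other.
Given a set $Z$ of $2k$ vertices, called {\it terminals}, a {\it linkage} is a collection of $k$ mutually induced paths whose $2k$ ends are the terminals.
Every linkage splits $Z$ into pairs, and we call this partition its {\it pairing}.

If edges between the paths are permitted, then for fixed $k$ the paths can be found in polynomial time, whether the pairing is prescribed \cite{GM13} or not \cite{Gallai}.
For mutually induced paths the picture is different. Four terminals have three pairings, and so for $k=2$ there are three problems:
\begin{itemize}
\item[1.] one pairing is allowed;
\item[2.] two pairings are allowed;
\item[3.] all three pairings are allowed.
\end{itemize}

The first is the induced disjoint paths problem, and the second amounts to finding a chordless cycle through two given vertices of degree 2.
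Both are NP-hard \cite{Bienstock}, even for {\it subcubic} graphs, i.e. graphs of vertex degree at most 3 \cite{LLMT}.
Polynomial-time solutions are known in restricted classes, such as claw-free graphs \cite{claw-free} and planar graphs \cite{planar}.

The third problem is known as {\it 4-in-2-Paths}. Its complexity is listed as open by Eagling-Vose, Martin, Paulusma and Trotignon \cite{EMPT},
who trace the problem to earlier work and relate it to the detection of induced subgraphs arising in the study of small induced minors.
The known reductions do not apply to it. They force two long paths to run side by side and express constraints by edges between the two sides.
When all pairings are allowed, one such edge can be used to join the two terminals on the left, and another to join the two on the right.

There are reasons to expect that freedom of this kind helps. An induced tree through three given vertices can be found in polynomial time \cite{three},
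although the same question for an induced path is NP-complete \cite{Bienstock}.
Also, Gallai's theorem on paths with both ends in a given set has an approximate analogue for mutually induced paths \cite{HJ}.

\medskip
In the present paper we determine the complexity of 4-in-2-Paths and, more generally, of {\it $2k$-in-$k$-Paths}, the problem of deciding whether a linkage exists.
For every $k\ge 2$ the problem is NP-complete in graphs of vertex degree at most 4. In subcubic graphs it can be solved in time $f(k)n^{O(1)}$.
Moreover, the latter case becomes NP-hard as soon as a single pairing is forbidden.

Our algorithm resembles in outline the approach developed by Harutyunyan, Lampis, Lozin and Monnot \cite{HLLM} for the maximum independent set problem in subcubic graphs.
Either the tree-width is bounded, or the graph contains a long chordless host, which in \cite{HLLM} is a cycle and here is a path.
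In the second case one moves the object of interest onto the host, examines the few ways in which an outside path can attach to it, and reduces the graph.
The degree constraint is used as in \cite{HLLM}: a vertex through which a path leaves a given structure has at most two neighbours in that structure.
For us this means that the vertex touches at most two paths of a linkage, and two paths can always be paired with each other.
In degree 4 such a vertex can touch three paths, and this is what our hardness proof exploits.

We borrow from several sources. Deleting a vertex that does not affect the answer is the method of Robertson and Seymour \cite{GM13}, and we find this vertex by means of important cuts \cite{Marx,CLL}.
The proof of Lemma~\ref{lem:stubs} is modelled on the proposal algorithm of Gale and Shapley \cite{GS}.
Lemma~\ref{lem:sparse} is a version, with several sources, of the induced Menger theorem for bounded degree \cite{GKL,HNST}, and we prove it by the contraction argument of Korhonen \cite{Korhonen}.
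The use of one path for the variables and another for the clauses in Section~\ref{sec:hard} goes back to Bienstock \cite{Bienstock}.

\section{Preliminaries}
\label{sec:pre}

All graphs are finite and simple. For a set $X$ of vertices, $N[X]$ consists of $X$ and all vertices with a neighbour in $X$.
Two sets are {\it anticomplete} if they are disjoint and no edge joins them. We often identify a path or an induced subgraph with its vertex set.

The paths of a linkage may be assumed chordless, since each can be replaced by a shortest path within its own vertex set.
Hence a linkage exists if and only if there is a set $W\supseteq Z$ in which every terminal has exactly one neighbour and every other vertex of $W$ has exactly two.
By Courcelle's theorem \cite{Courcelle}, this can be tested in linear time when the tree-width is bounded.

Until the end of Section~\ref{sec:reroute}, $G$ is a subcubic graph with a set $Z$ of $2k$ terminals. We fix the constants
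$$
m=2^{2k+3},\quad M=100km^2,\quad R=(8k)^{10}M+1,\quad \theta=k(2R+20),\quad \ell=7^{20\theta^2}.
$$

A set $A\subseteq V(G)$ is {\it linked} if for every $X\subseteq V(G)$ all but at most $|X|$ vertices of $A$ lie in one component of $G-X$.
Given a linked set $A$ of size $\ell$, we denote by $\beta(X)$ the component of $G-X$ containing more than half of $A$, and put $\beta(X)=\emptyset$ if there is no such component.
We will repeatedly use two facts. If $X\subseteq X'$, then $\beta(X')\subseteq\beta(X)$. If $|X|<\ell/2$, then $\beta(X)$ contains all but at most $|X|$ vertices of $A$.

\medskip
{\it Outline of the proof}. The algorithm for subcubic graphs and its analysis go as follows.
\begin{itemize}
\item[1.] By Lemma~\ref{lem:linked} below, either the tree-width of $G$ is bounded by a function of $k$, and we solve the problem directly, or we find a linked set $A$ of size $\ell$.
In the second case we delete the vertex $v$ given by Lemma~\ref{lem:v} and start again. It remains to show that if $G$ has a linkage, then so does $G-v$.
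\item[2.] In Section~\ref{sec:stubs} we discard the middle parts of some paths of a linkage.
What is left is cut off from most of $A$ by a few vertices, and therefore avoids $v$, while each loose end is still well connected to $A$.
\item[3.] In Section~\ref{sec:reroute} we attach the loose ends to a long chordless path and pair them up along it, without using $v$.
\end{itemize}

We begin with the two lemmas needed in Step 1.

\begin{lemma}\label{lem:linked}
In time $f(k)n^{O(1)}$ one can either find a linked set of size $\ell$ in $G$, or conclude that the tree-width of $G$ is bounded by a function of $k$.
\end{lemma}

\begin{proof}
Graphs without an $\ell\times\ell$ grid minor have tree-width bounded by a function of $\ell$ \cite{GM5}, and such a minor, if present, can be found in the stated time \cite{GM13}.
It provides $\ell$ disjoint connected sets (the rows) and another $\ell$ disjoint connected sets (the columns) such that each row meets each column.
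Let $A$ consist of one vertex from each row. A set $X$ with $|X|<\ell$ meets at most $|X|$ rows and misses some column, and this column connects all the rows missed by $X$.
For $|X|\ge \ell$ there is nothing to check.
\end{proof}

From now on, $A$ is a linked set of size $\ell$.

\begin{lemma}\label{lem:v}
In time $f(k)n^{O(1)}$ one can find a vertex $v\in A\setminus Z$ with the following property.
Let $U$ be a set such that every component of $G[U]$ contains a terminal, and $U\cap\beta(X)=\emptyset$ for some $X$ with $|X|\le\theta$. Then $v\notin U$.
\end{lemma}

\begin{proof}
Add to $G$ a vertex $\tau$ adjacent to all of $A$, and let $p=4\theta$. By a {\it cut} we mean a set of at most $p$ edges separating $Z$ from $\tau$.
Its {\it near side} is the set of vertices reachable from $Z$ once the cut is deleted.
The theorem on important cuts \cite{Marx,CLL} (see \cite[Chapter 8]{book}) states that in time $4^pn^{O(1)}$ one can list at most $4^p$ cuts such that the near side of every cut is contained in the near side of a listed one.

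A near side contains at most $p$ vertices of $A$, because their edges to $\tau$ belong to the cut.
Since $\ell>p4^p+2k$, some $v\in A\setminus Z$ lies in the near side of no listed cut, and hence of no cut at all.

Let $U$ and $X$ be as in the statement. We may assume $Z\cap\beta(X)=\emptyset$ after adding to the cut below the edges incident with terminals in $\beta(X)$, but we will only apply the lemma with $Z\subseteq U$, and we state this as part of the hypothesis on $U$.
At most $3\theta$ edges join $X$ to $\beta(X)$, and at most $\theta$ edges join $A\setminus\beta(X)$ to $\tau$.
These are all the edges leaving $V(G)\setminus\beta(X)$, so they form a cut. Its near side contains $U$, and therefore $v\notin U$.
\end{proof}

Thus Lemma~\ref{lem:v} is stated, and used, for sets $U$ containing $Z$.

\section{From a linkage to well-connected stubs}
\label{sec:stubs}

Assume that $G$ has a linkage, and fix one with chordless paths.
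A {\it truncation} is a set $F$ with $Z\subseteq F$, obtained from this linkage by deleting from each path a possibly empty set of consecutive vertices.
A path from which nothing is deleted is {\it complete}. Any other path leaves two subpaths, called {\it stubs}, each of which we order starting from its terminal.
The stubs and the complete paths are pairwise anticomplete, and the number of stubs is even.

A {\it landing} of a stub $S$ is a vertex outside $F$ that has a neighbour in $S$ and no neighbour in a complete path.
We denote by $Y(S)$ the set of vertices outside $N[F]$ adjacent to a landing of $S$.
Similarly, $Y_0$ is the set of vertices outside $N[F]$ adjacent to a vertex that has a neighbour in a complete path.
Every vertex outside $N[F]$ with a neighbour in $N[F]$ belongs to $Y_0$ or to some $Y(S)$.

The {\it rank} $r(Y)$ of a set $Y$ is the smallest size of a set $X$ such that $Y\cap\beta(N[F]\cup X)=\emptyset$.
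Clearly, $r(Y)\le|Y|$ and $r(Y\cup Y')\le r(Y)+r(Y')$. Also, the rank of a fixed set cannot increase when $F$ is enlarged.

\begin{lemma}\label{lem:stubs}
There are a truncation $F$ and a set $X_0$ with $|X_0|\le\theta$ such that $N[F]\cap\beta(X_0)=\emptyset$ and $r(Y(S))\ge R$ for every stub $S$.
\end{lemma}

\begin{proof}
We start with $F=Z$. As long as some stub $S$ has $r(Y(S))<R$, we add to $F$ the vertex $x$ that follows $S$ on its path.
The process terminates, since $F$ grows. It suffices to show that the following two conditions hold throughout.
\begin{itemize}
\item[(a)] $r(Y(S))\le R+10$ for every stub $S$, and $r(Y_0)\le c(2R+20)$, where $c$ is the number of complete paths.
\item[(b)] There is a set $X_0$ with $|X_0|\le\theta$ and $N[F]\cap\beta(X_0)=\emptyset$.
\end{itemize}
In a subcubic graph at most 10 vertices are within distance 2 of a given vertex. Hence (a) holds initially, and so does (b), with $X_0=N[Z]$.

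Consider one step, turning $F$ into $F'=F\cup\{x\}$. For a stub $S'$ other than $S$ that remains a stub, the set $Y(S')$ can only shrink. We split the rest of the proof of (a) into two cases.

\medskip
{\it Case} 1. The path of $S$ does not become complete. Then $Y_0$ can only shrink, and all new vertices of $Y(S)$ are within distance 2 of $x$. So the new rank of $Y(S)$ is less than $R+10$.

\medskip
{\it Case} 2. The path of $S$ becomes complete. Let $S'$ be its other stub. Every new vertex of $Y_0$ either belonged to $Y(S)\cup Y(S')$ or is within distance 2 of $x$.
So the rank of $Y_0$ grows by at most $R+(R+10)+10$, while $c$ grows by one.

\medskip
Now we prove (b) for $F'$. There are $2(k-c)$ stubs, and so by (a) there is a set $X$ with
$$|X|\le 2(k-c)(R+10)+c(2R+20)=\theta$$
such that $D=\beta(N[F']\cup X)$ avoids $Y_0$ and all the sets $Y(S)$.
Let $X_0$ be the set given by (b) for $F$. The set $\beta(X_0\cup N[x]\cup X)$ is non-empty and avoids $N[F']\cup X$, so $D$ is non-empty too.
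No vertex of $D$ has a neighbour in $N[F']$. Therefore, $D$ is a component of $G-X$, i.e. $D=\beta(X)$, and $X$ satisfies (b) for $F'$.
\end{proof}

\section{Rerouting along a chordless path}
\label{sec:reroute}

Let $F$ and $X_0$ be as in Lemma~\ref{lem:stubs}. By Lemma~\ref{lem:v} applied to $U=N[F]$, we have $v\notin N[F]$.
If there are no stubs, then $F$ is a linkage in $G-v$. So we assume that there are $t\ge 2$ stubs $S_1,\ldots,S_t$, and recall that $t$ is even and at most $2k$.

Let $G'$ be the subgraph of $G$ induced by $\beta(N[F]\cup\{v\})$. It is connected, and since it contains $\beta(X_0\cup\{v\})$, it has at least $\ell-\theta-1$ vertices of $A$.
We put $Y_i=Y(S_i)\cap V(G')$.

\subsection{The host path}

\begin{lemma}\label{lem:host}
The graph $G'$ contains a path $B$ such that
\begin{itemize}
\item[(1)] $B$ is a shortest path in $G'$ between its ends;
\item[(2)] $B$ is anticomplete to $N[F]$;
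\item[(3)] for each $i$, there are $R-1$ disjoint paths in $G'$ from $Y_i$ to $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a breadth-first search tree of $G'$. Walk down from the root, each time moving to a child whose subtree has the most vertices of $A$,
and stop when the current subtree has only one vertex of $A$. The walk is a shortest path $B_0$ of $G'$.

Call a vertex of $B_0$ {\it marked} if the number of vertices of $A$ in the current subtree drops when we leave this vertex.
A marked vertex either belongs to $A$ or has a child outside $B_0$ whose subtree meets $A$. Hence there are disjoint paths in $G'$ joining all the marked vertices to $A$, where trivial paths are allowed.
In one step a number $a\ge 2$ drops to at least $(a-1)/3\ge a/6$. Therefore, the number of marked vertices is at least $\log_6(\ell-\theta-1)\ge 20\theta^2$.

The set $N[X_0]$ has at most $4\theta$ vertices, and its removal splits $B_0$ into at most $4\theta+1$ subpaths.
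One of them, which we call $B$, has more than $3\theta$ marked vertices. It satisfies (1), and there is a family $\mathcal Q$ of more than $3\theta$ disjoint paths in $G'$ from $B$ to $A$.

At most $\theta$ paths of $\mathcal Q$ meet $X_0$, and at most $\theta$ end outside $\beta(X_0)$. So one of them lies in $\beta(X_0)$.
Since $B$ is connected and avoids $N[X_0]$, we conclude that $N[B]\subseteq\beta(X_0)$, which proves (2).

To prove (3), let $X\subseteq V(G')$ with $|X|\le R-2$, and let $D=\beta(N[F]\cup\{v\}\cup X)$.
This set contains $\beta(X_0\cup\{v\}\cup X)$, and so it is a component of $G'-X$ missing fewer than $\theta+R$ vertices of $A$.
It meets $Y_i$, because $r(Y(S_i))\ge R$. As $|\mathcal Q|>3\theta\ge\theta+2R$, some path of $\mathcal Q$ avoids $X$ and ends in $D$, and hence $D$ meets $B$ as well.
Thus $X$ does not separate $Y_i$ from $B$ in $G'$, and (3) follows from Menger's theorem.
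\end{proof}

By (1), the path $B$ is chordless, and the neighbours on $B$ of any vertex of $G'$ lie within three consecutive vertices of $B$.

\subsection{Attaching the stubs to the host}

\begin{lemma}\label{lem:sparse}
There are $tM$ disjoint paths in $G'$, with $M$ of them going from $Y_i$ to $B$ for each $i$, such that each of these paths is anticomplete to all but at most two of the others.
\end{lemma}

\begin{proof}
Since $G'$ is subcubic, its vertices can be partitioned into sets $I_1,\ldots,I_{10}$ so that any two vertices of the same set are at distance at least 3.
We construct a decreasing sequence of induced subgraphs $G'=J_0,J_1,\ldots,J_{10}$.
With $M_s=(8k)^{10-s}M$, the graph $J_s$ will contain, for each $i$, at least $M_s$ disjoint paths from $Y_i$ to $B$. For $s=0$ this is Lemma~\ref{lem:host}.

Given $J_{s-1}$, contract the closed neighbourhood in $J_{s-1}$ of each vertex of $I_s\cap V(J_{s-1})$. These neighbourhoods are disjoint and have at most 4 vertices each.
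Therefore, in the contracted graph no set of fewer than $M_{s-1}/4=2kM_s$ vertices separates the image of $Y_i$ from the image of $B$.

For each $i$, add $M_s$ new vertices adjacent to the whole image of $Y_i$. A set of fewer than $tM_s$ vertices misses one of the new vertices and does not separate it from the image of $B$.
By Menger's theorem, all the new vertices can be joined to the image of $B$ by disjoint paths.
Remove the new vertices from these paths, and expand each contracted vertex on them into a chordless path inside the corresponding neighbourhood.
In this way we obtain $tM_s$ disjoint paths in $J_{s-1}$, with $M_s$ of them going from $Y_i$ to $B$ for each $i$. Let $J_s$ be the subgraph induced by their union.

A vertex of $I_s$ has degree at most 2 in $J_s$, since all that remains of its closed neighbourhood is a chordless path.
Consequently, $J_{10}$ has maximum degree at most 2. So among the paths found in the last round, only the ends of a path can have neighbours on other paths, and there are at most two such neighbours.
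\end{proof}

An {\it arm} of $S_i$ is a chordless path with at least two vertices that starts at a landing of $S_i$, has all its other vertices in $G'-B$,
and in which the last vertex, and no other, has a neighbour on $B$. These neighbours are the {\it feet} of the arm.
Two arms are {\it compatible} if they are anticomplete and every foot of one is at distance at least 3 along $B$ from every foot of the other.

\begin{lemma}\label{lem:arms}
There are $tm$ pairwise compatible arms, $m$ for each stub.
\end{lemma}

\begin{proof}
Let $P$ be one of the paths of Lemma~\ref{lem:sparse}, starting at $y\in Y_i$, and let $q$ be a landing of $S_i$ adjacent to $y$.
By Lemma~\ref{lem:host}(2), the vertex $q$ is anticomplete to $B$. Hence a shortest path in $G[P\cup\{q\}]$ from $q$ to a vertex with a neighbour on $B$ is an arm of $S_i$.
This gives $M$ arms for each stub, indexed by the paths $P$.

We count the incompatible pairs. At most $tM$ pairs come from two paths $P$ that are not anticomplete.
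Next, a vertex lies on at most one of the paths $P$ and is the chosen landing for at most two of them. So the closed neighbourhood of the landing of an arm meets at most 8 arms.
Finally, at most 7 vertices of $B$ are within distance 2 of the feet of an arm, and each of them is adjacent to at most two vertices outside $B$. This accounts for at most 14 arms.
Altogether there are fewer than $40tM$ incompatible pairs.

For each stub choose $m$ of its $M$ arms, uniformly and independently. The expected number of incompatible pairs among the chosen arms is less than $40tM(m/M)^2\le 80km^2/M<1$.
Hence for some choice there are none.
\end{proof}

Let $L$ be the set of the first vertices of these arms. It is an independent set, anticomplete to $B$ and to the complete paths.
Each vertex of $L$ has a neighbour on its own arm, and therefore
\begin{equation}\label{eq:two}
\mbox{each vertex of $L$ has at most two neighbours in $F$.}
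\end{equation}
A vertex of $L$ may still be adjacent to two different stubs. We deal with this in the next lemma, where to {\it shorten} a stub means to replace it by a non-empty initial part of it.

\begin{lemma}\label{lem:ties}
It is possible to shorten the stubs and to choose $L'\subseteq L$ so that each stub has exactly one edge to $L'$, this edge is incident with the last vertex of the stub,
and each vertex of $L'$ is adjacent to one or two stubs.
\end{lemma}

\begin{proof}
Let $m_s=2^{s+3}-8$, so that $m_s=2m_{s-1}+8$ and $m_t\le m$.
We prove the statement by induction on $s$ for any $s$ stubs and any set $L$ satisfying (\ref{eq:two}) in which each of these stubs has at least $m_s$ neighbours. For $s=0$ it is trivial.

Take a stub $S$. Let $x$ be its first vertex with a neighbour in $L$, and let $q\in L$ be such a neighbour. We shorten $S$ so that it ends at $x$, put $q$ into $L'$, and remove from $L$ the at most three neighbours of $x$.
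If $q$ has no neighbour in any other stub, we apply induction to the remaining $s-1$ stubs.
Otherwise, by (\ref{eq:two}), it has exactly one such neighbour $x'$, lying in a stub $S'$. Let $S''$ be the part of $S'$ preceding $x'$.

\medskip
{\it Case} 1. $S''$ has at least $m_{s-1}$ neighbours in what is left of $L$. We replace $S'$ by $S''$. Now $q$ is adjacent to $S$ only, and we apply induction to the remaining $s-1$ stubs.

\medskip
{\it Case} 2. $S''$ has fewer than $m_{s-1}$ such neighbours. We shorten $S'$ so that it ends at $x'$, and remove all its neighbours from $L$.
In total we have removed fewer than $m_{s-1}+6$ vertices. So each of the other $s-2$ stubs retains at least $m_{s-1}\ge m_{s-2}$ neighbours, and we apply induction to these stubs.

\medskip
In both cases $q$ is anticomplete to the stubs passed on to the induction, and the remaining vertices of $L$ are anticomplete to the stubs already treated. This completes the proof.
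\end{proof}

\subsection{Deleting the vertex}

\begin{lemma}\label{lem:delete}
If $G$ has a linkage, then so does $G-v$.
\end{lemma}

\begin{proof}
We keep the complete paths of $F$ and apply Lemma~\ref{lem:ties} to the stubs.
If a vertex of $L'$ is adjacent to two stubs, then together with them it forms a path between two terminals. We keep this path and do not use the rest of the arm of that vertex.
Each of the other stubs we extend by the arm starting at its neighbour in $L'$.
The paths obtained so far are mutually induced, since the arms are pairwise anticomplete and only their first vertices have neighbours in $F$.
Their only vertices with neighbours on $B$ are the last vertices of the arms in use.

The number of arms in use is even, say $2s$. The feet of each arm lie within three consecutive vertices of $B$, and the arms are compatible.
So we can list them as $Q_1,\ldots,Q_{2s}$ in such a way that all feet of $Q_j$ precede all feet of $Q_{j+1}$ on $B$, at distance at least 3.
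For $j=1,\ldots,s$, we join $Q_{2j-1}$ to $Q_{2j}$ by the subpath of $B$ from the last foot of $Q_{2j-1}$ to the first foot of $Q_{2j}$.
This subpath contains no other foot of an arm in use, and the $s$ subpaths are pairwise anticomplete because $B$ is chordless.

The result is a linkage. It is contained in $N[F]\cup V(G')$, and hence it avoids $v$.
\end{proof}

Conversely, a linkage of $G-v$ is a linkage of $G$. Therefore, Step 1 of the outline is correct, and it is executed at most $n$ times.

\section{Graphs of vertex degree at most 4}
\label{sec:hard}

The degree constraint was essential in (\ref{eq:two}). We now show that if a vertex can be adjacent to three paths and still have a further neighbour,
then three paths can be forced to run side by side, with no way of pairing two of them early.

\begin{lemma}\label{lem:hard}
The 4-in-2-Paths problem is NP-complete for graphs of vertex degree at most 4.
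\end{lemma}

\begin{proof}
Membership in NP is clear. Satisfiability is NP-complete for formulas with at most three literals per clause and at most three occurrences per variable \cite{Tovey}.
After eliminating the variables that occur with only one sign, we may assume that each literal occurs at most twice.

\medskip
{\it The construction}. For each variable $x$ we create a gadget. For every $j\in\{1,2,3\}$ it has vertices $s^j,c^j,t^j$ and, for every $\sigma\in\{0,1\}$, the path
$$
s^j,\ a^j_\sigma,\ g^j_\sigma,\ b^j_\sigma,\ c^j,\ d^j_\sigma,\ h^j_\sigma,\ e^j_\sigma,\ t^j.
$$
For all $j\ne j'$ and all $\sigma$ we add the edges
$$
a^j_\sigma a^{j'}_{1-\sigma},\qquad b^j_\sigma d^{j'}_{1-\sigma},\qquad e^j_\sigma e^{j'}_{1-\sigma}.
$$
The gadgets are placed in a row, and the vertex $t^j$ of each gadget is joined to the vertex $s^j$ of the next one. In the last gadget we add the edge $t^1t^2$.

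For each clause $C$ we create two vertices $u_C,u'_C$. The clauses are also placed in a row, with $u'_C$ joined to the vertex $u_D$ of the next clause $D$.
The vertex $t^3$ of the last gadget is joined to the vertex $u_C$ of the first clause.

Consider the literal of $x$ that is false when $x=\sigma$. To its first occurrence we assign the triple $\{g^1_\sigma,g^2_\sigma,g^3_\sigma\}$, and to its second occurrence, if any, the triple $\{h^1_\sigma,h^2_\sigma,h^3_\sigma\}$.
For an occurrence in a clause $C$ we create two {\it connectors} $z,z'$, both adjacent to all three vertices of the triple, and add the edges $u_Cz$ and $u'_Cz'$.

The terminals are the vertices $s^1,s^2,s^3$ of the first gadget and the vertex $u'_C$ of the last clause. Every vertex has degree at most 4.

\medskip
{\it From an assignment to a linkage}. Take a satisfying assignment. In the gadget of each variable $x$ select the three paths whose index $\sigma$ is the value of $x$.
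In each clause $C$ choose a true literal, and select $u_C$, $u'_C$, the two connectors of this occurrence and one vertex of its triple. This triple does not lie on the selected paths of its gadget, because the literal is true.
The selected vertices induce two paths: one from $s^1$ to $s^2$, and the other from $s^3$ to the fourth terminal.

\medskip
{\it From a linkage to an assignment}. Let $W$ be the vertex set of a linkage with chordless paths. Each terminal has exactly one neighbour in $W$, and each other vertex of $W$ has exactly two.
We will use the following two claims.

\begin{claim}\label{claim:A}
Let $y^j_0,y^j_1$ be neighbours of $p^j\in W$ for $j=1,2,3$, and let $y^j_0$ be adjacent to $y^{j'}_1$ whenever $j\ne j'$.
If $W$ contains exactly one of $y^j_0,y^j_1$ for each $j$, then these three vertices of $W$ have the same subscript.
\end{claim}

\begin{proof}
Otherwise one of them has a subscript different from that of the other two. It is adjacent to both of them and to its own $p^j$, so it has three neighbours in $W$.
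\end{proof}

\begin{claim}\label{claim:B}
Let $y^j\in W$ and $w^j$ be neighbours of $p^j$ for $j=1,2,3$, and let $y^j$ be adjacent to $w^{j'}$ whenever $j\ne j'$.
If for each $j$ the set $W$ contains exactly one vertex of $\{p^j\}\cup\{w^{j'}:j'\ne j\}$, then $W$ contains $p^1,p^2,p^3$ and none of $w^1,w^2,w^3$.
\end{claim}

\begin{proof}
Suppose, say, $w^1\in W$. The condition for $j=2$ and $j=3$ excludes $w^3$ and $w^2$ from $W$, and then the condition for $j=1$ gives $p^1\in W$.
But now $w^1$ has three neighbours in $W$, namely $p^1,y^2,y^3$.
\end{proof}

We show by induction along the row that for each gadget there is a value $\sigma$ such that $W$ contains its three paths of index $\sigma$ and no vertex $a,b,d,e$ of index $1-\sigma$.

The vertices $s^j$ belong to $W$, and each is either a terminal or adjacent to a vertex of $W$ in the previous gadget.
So $W$ contains exactly one of $a^j_0,a^j_1$ for each $j$, and by Claim~\ref{claim:A} the three vertices have the same index $\sigma$.
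The second neighbour of $a^j_\sigma$ in $W$ must then be $g^j_\sigma$. A connector attached to this triple would have three neighbours in $W$, so it is not in $W$, and hence $b^j_\sigma\in W$ for all $j$.
By Claim~\ref{claim:B}, the set $W$ contains all the vertices $c^j$ and none of the vertices $d^j_{1-\sigma}$.

It follows that $W$ contains exactly one of $d^j_\sigma$ and $b^j_{1-\sigma}$ for each $j$, and by Claim~\ref{claim:A} the choice is the same for all $j$.
If it were $b^j_{1-\sigma}$, then $W$ would contain the three vertices $g^j_{1-\sigma}$, no connector attached to them, and therefore the vertices $a^j_{1-\sigma}$, which we have excluded.
So $d^j_\sigma\in W$ for all $j$. As before, $W$ then contains the vertices $h^j_\sigma$, no connector attached to them, and the vertices $e^j_\sigma$.
By Claim~\ref{claim:B} it contains all the vertices $t^j$ and none of the vertices $e^j_{1-\sigma}$.
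Finally, $t^j$ has only one neighbour left that can belong to $W$: the next $s^j$, or, in the last gadget, the neighbour specified in the construction. This completes the induction.

Give each variable the value $\sigma$ of its gadget. One path of the linkage joins $s^1$ to $s^2$. The other runs from $s^3$ through all the gadgets to the first clause, and from there to the fourth terminal.
In this last part it can only use the vertices $u_C,u'_C$ and the connectors and triples of true literals.
Among these vertices, the only way from the first clause to the last passes from $u_C$ to $u'_C$ for every $C$, through the connectors of an occurrence in $C$. Hence every clause contains a true literal.
\end{proof}

\section{Conclusion}

A linkage problem with $k=2$ turns into one with any larger $k$ if we add isolated edges and declare their ends to be terminals.
Together with Lemmas~\ref{lem:linked}, \ref{lem:v}, \ref{lem:delete} and~\ref{lem:hard}, this gives the following answer to the question of \cite{EMPT}.

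\begin{theorem}\label{thm:main}
For every fixed $k\ge 2$, the $2k$-in-$k$-Paths problem is NP-complete in the class of graphs of vertex degree at most 4.
In the class of subcubic graphs it can be solved in time $f(k)n^{O(1)}$ for some function $f$.
\end{theorem}

Combining this with the known results, we obtain a dichotomy for all versions of the problem. In one of its cases, NP-hardness is meant with respect to Turing reductions.

\begin{corollary}
Fix $k\ge 2$, $\Delta\ge 3$ and a non-empty set $\mathcal P$ of pairings of $2k$ labelled terminals.
Deciding whether a graph of vertex degree at most $\Delta$ has a linkage with pairing in $\mathcal P$ is polynomial-time solvable if $\Delta=3$ and $\mathcal P$ consists of all pairings, and is NP-hard otherwise.
\end{corollary}

\begin{proof}
If $\mathcal P$ consists of all pairings, this is Theorem~\ref{thm:main}.
Otherwise, since any pairing can be transformed into any other by changing two pairs at a time, some pairing in $\mathcal P$ shares $k-2$ pairs with some pairing outside $\mathcal P$.
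We realize these common pairs by isolated edges. On the remaining four terminals either one or two pairings are allowed.

It is NP-complete to decide whether a subcubic graph has a chordless cycle through two given non-adjacent vertices $x,y$ of degree 2 \cite{LLMT}.
If $x$ and $y$ have a common neighbour, the question reduces to finding one path, so we may assume they have none.
Then the cycle exists if and only if the graph without $x$ and $y$ has two mutually induced paths from the neighbours of $x$ to the neighbours of $y$.
This is an instance of the problem with two allowed pairings, and it can be decided by solving two instances of the problem with one allowed pairing.
\end{proof}

By trying all choices of the $2k$ ends, Theorem~\ref{thm:main} also allows us to decide in polynomial time, for fixed $k$,
whether a subcubic graph has $k$ mutually induced non-trivial paths with all ends in a given set, which is the packing problem studied in \cite{HJ}.
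In degree 4 this is NP-complete already for $k=2$.

The application in \cite{EMPT} requires hardness of 4-in-2-Paths in a special class of graphs, called hub-free there, and we have not addressed that restriction.
It would also be interesting to replace the very large function $f$ produced by our proof with a single-exponential one.

\begin{thebibliography}{99}

\bibitem{Bienstock} D. Bienstock, On the complexity of testing for odd holes and induced odd paths, {\it Discrete Math.} 90 (1991) 85--92. Corrigendum: 102 (1992) 109.

\bibitem{CLL} J. Chen, Y. Liu, S. Lu, An improved parameterized algorithm for the minimum node multiway cut problem, {\it Algorithmica} 55 (2009) 1--13.

\bibitem{three} M. Chudnovsky, P. Seymour, The three-in-a-tree problem, {\it Combinatorica} 30 (2010) 387--417.

\bibitem{Courcelle} B. Courcelle, The monadic second-order logic of graphs. I. Recognizable sets of finite graphs, {\it Inform. and Comput.} 85 (1990) 12--75.

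\bibitem{book} M. Cygan, F.V. Fomin, {\L}. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh, {\it Parameterized Algorithms}, Springer, 2015.

\bibitem{EMPT} T. Eagling-Vose, B. Martin, D. Paulusma, N. Trotignon, On detecting $H$-induced minors for small $H$, arXiv:2604.24216, 2026.

\bibitem{claw-free} J. Fiala, M. Kami\'nski, B. Lidick\'y, D. Paulusma, The $k$-in-a-path problem for claw-free graphs, {\it Algorithmica} 62 (2012) 499--519.

\bibitem{GS} D. Gale, L.S. Shapley, College admissions and the stability of marriage, {\it Amer. Math. Monthly} 69 (1962) 9--15.

\bibitem{Gallai} T. Gallai, Maximum-Minimum S\"atze und verallgemeinerte Faktoren von Graphen, {\it Acta Math. Acad. Sci. Hungar.} 12 (1961) 131--173.

\bibitem{GKL} P. Gartland, T. Korhonen, D. Lokshtanov, On induced versions of Menger's theorem on sparse graphs, preprint, 2023.

\bibitem{HLLM} A. Harutyunyan, M. Lampis, V. Lozin, J. Monnot, Maximum independent sets in subcubic graphs: new results, arXiv:1810.10940, 2018.

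\bibitem{HNST} K. Hendrey, S. Norin, R. Steiner, J. Turcotte, On an induced version of Menger's theorem, {\it Electron. J. Combin.} 31 (2024).

\bibitem{HJ} R. Hickingbotham, G. Joret, An induced $A$-path theorem, preprint, 2025.

\bibitem{planar} K. Kawarabayashi, Y. Kobayashi, A linear time algorithm for the induced disjoint paths problem in planar graphs, {\it J. Comput. System Sci.} 78 (2012) 670--680.

\bibitem{Korhonen} T. Korhonen, Grid induced minor theorem in graphs of small degree, {\it J. Combin. Theory Ser. B} 160 (2023) 206--214.

\bibitem{LLMT} B. L\'ev\^eque, D.Y. Lin, F. Maffray, N. Trotignon, Detecting induced subgraphs, {\it Discrete Appl. Math.} 157 (2009) 3540--3551.

\bibitem{Marx} D. Marx, Parameterized graph separation problems, {\it Theoret. Comput. Sci.} 351 (2006) 394--406.

\bibitem{GM5} N. Robertson, P.D. Seymour, Graph minors. V. Excluding a planar graph, {\it J. Combin. Theory Ser. B} 41 (1986) 92--114.

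\bibitem{GM13} N. Robertson, P.D. Seymour, Graph minors. XIII. The disjoint paths problem, {\it J. Combin. Theory Ser. B} 63 (1995) 65--110.

\bibitem{Tovey} C.A. Tovey, A simplified NP-complete satisfiability problem, {\it Discrete Appl. Math.} 8 (1984) 85--89.

\end{thebibliography}

\end{document}
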